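\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}

\numberwithin{equation}{subsection}

\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\newtheorem{definition}[equation]{Definition}
\newtheorem{para}[equation]{}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cV}{\mathcal V}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\tX}{\widetilde X}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Pic}{\operatorname{Pic}}

\title{Holomorphic functions on generic surface singularities}
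\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We decide which multilinks are cut out by holomorphic functions on a complex normal surface
singularity with generic analytic structure. The link is arbitrary, and the zero set of the
function may be singular and non--reduced. The answer is a finite system of inequalities read from
the embedded resolution graph. For each type of function we also find the codimension of the
locus of analytic structures which carry it, and the smallest geometric genus on this locus.
As an application we determine Tomaru's pencil genus of the generic singularity.

The main technical statement is a cohomology formula for a generic pair consisting of a resolution and a
function. It shows that the only source of unexpected sections is the system of fractional powers of the function.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intr}

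\subsection{}\label{ss:main}
A holomorphic function on a complex normal surface singularity $(X,o)$ cuts out a fibred multilink
in the link of $(X,o)$. Which multilinks arise in this way depends on the analytic structure, and the
{\it realization problem} asks for their list. We solve this problem for the generic
analytic structure of any topological type.

Let us introduce the combinatorial data needed for the answer. Fix a good resolution $\tX\to X$
with dual graph $\Gamma$. Cycles in $\Gamma$ and curves of positive genus are allowed.
Let $f\neq0$ be a function with $f(o)=0$, and let $\pi:\tX'\to\tX$ be the shortest sequence of blow ups
after which
\[
\dv(f)=M+\sum_{j\in J}n_jA_j,\qquad M=\sum_v m_vE_v,
\]
has normal crossings. Here the $E_v$ are the exceptional curves of $\tX'\to X$, with dual graph
$\Gamma'$. Each branch $A_j$ is recorded by an arrow of weight $n_j$ at the vertex $v(j)$ which it meets.

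Let $a_v$ be the number of arrows at $v$. A centre of $\pi$ is {\it free} if it lies on only one
exceptional curve at the time it is blown up. Let $c_v$ be the number of free centres on $E_v$.
For a connected full subgraph $C\subset\Gamma'$ consider the loops in a small neighbourhood of
$\cup_{v\in C}E_v$ which avoid $\dv(f)$. The winding numbers of $f$ along them form a group $d_C\Z$, $d_C>0$.

The {\it type} $\tau$ of $f$ consists of the modification $\Gamma'$ of $\Gamma$, the weighted arrows
and the integers $d_C$. These are topological data. If the link is a rational homology sphere then $d_C$
is the greatest common divisor of the multiplicities and weights on $C$ and adjacent to $C$, so $\tau$ is
just the plumbing graph of the multilink.

For an effective cycle $l=\sum_vl_vE_v$ on $\Gamma'$ put
\[
\chi(l)=-(l,l+K)/2,\qquad a(l)=\sum_va_vl_v,\qquad c(l)=\sum_{l_v>0}c_v .
\]
Finally, let $\Phi(l)$ be the number of pairs $(\alpha,C)$ such that $\alpha\in\Q_{\geq0}$, $C$ is a connected
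component of the full subgraph $\{v:\alpha m_v<l_v\}$, and $\alpha d_C\in\Z$.

\vspace{2mm}

\noindent{\bf Theorem A.} {\em Fix a resolution graph $\Gamma$, and let $\tau$ be the type of a function
on some resolution with graph $\Gamma$.

(a) The generic $\tX$ carries a function of type $\tau$ if and only if
\[
\Phi(l)\leq\chi(l)+a(l)+c(l)\qquad\mbox{for every cycle $l\geq0$ on $\Gamma'$.}
\]

(b) More precisely, the analytic structures which carry a function of type $\tau$ form a constructible
subset of the moduli stack, of codimension
\[
\max_{l\geq0}\,\{\Phi(l)-\chi(l)-a(l)-c(l)\}.
\]

(c) If there are no free centres (e.g. if $\Gamma'=\Gamma$) then the condition in (a) is equivalent to
\begin{equation}\label{eq:adm}
\chi(l)+a(l)>0\qquad\mbox{for every $l>0$.}
\end{equation}
In particular, in this case it does not involve the weights.

(d) The smallest geometric genus of a singularity carrying a function of type $\tau$ is
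\[
\max_{l\geq0}\,\{\Phi(l)-\chi(l)\}.
\]

(e) Call a nonempty system $\sigma$ of weighted arrows on $\Gamma$ a {\em decoration} if the cycle $M$
determined by $(M,E_v)+\sum_{v(j)=v}n_j=0$ is integral. With $g_v$ and $\delta_v$ denoting the genus and
the valency of $v$ in $\Gamma$, define $\gamma(\sigma)$ by
\[
2\gamma(\sigma)-2=\sum_vm_v(2g_v-2+\delta_v+a_v)-\sum_j\gcd(m_{v(j)},n_j).
\]
If $\tX$ is generic then the pencil genus of $(X,o)$ is
\[
p_e(X,o)=\max\big\{0,\ \min\{\gamma(\sigma):\sigma\mbox{ satisfies (\ref{eq:adm})}\}\big\}.
\]
The same expression, with $\sigma$ running over all decorations, is the minimum of $p_e$ over all analytic
structures.}

\vspace{2mm}

The pencil genus is the least genus of a degenerating family of curves which contains a resolution of $(X,o)$,
with the exceptional curve lying in a fibre \cite{To07}. Since $\Phi(l)\leq\sum_vl_v$ and the quadratic part of $\chi$ is
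positive definite, only finitely many cycles matter in (a)--(d).

\subsection{Fractional powers of the function}
The number $\Phi(l)$ counts the sections of $\cO_l$ which are locally branches of powers $f^\alpha$.
They exist for topological reasons, so $\Pic^0(l)$ has dimension at least $\Phi(l)-\chi(l)$. On the other
side, $a(l)+c(l)$ bounds the number of parameters of the zero set which are visible on $l$. Thus the
inequalities in (a) compare conditions with parameters, and the content of the theorem is that there is no
further obstruction.

This follows from a statement about pairs $(\tX',f)$. For a divisor $B$ supported on $\dv(f)$ let $\Phi(l,B)$ be
the number of fractional powers in $H^0(\cO_l(B))$; it depends only on $\tau$, $l$ and $B$, see \ref{ss:first}. Put
$A=\sum_jA_j$, and let $W$ be the subspace of $H^1(\cO(A))$ obtained by moving the free centres, see \ref{ss:motion}.

\vspace{2mm}

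\noindent{\bf Theorem B.} {\em Fix $\tau$, $B$ and a cycle $Z>0$ on $\Gamma'$. Let the minima below run over all
pairs $(\tX',f)$ of type $\tau$. Then

\vspace{1mm}

(I) \ $\displaystyle \min\, h^1(\cO_Z(B))=\max_{0\leq l\leq Z}\{\Phi(l,B)-\chi(l)-(B,l)\}$;

\vspace{1mm}

(II) $\displaystyle \min\,\dim H^1(\cO_Z(A))/W=\max_{0\leq l\leq Z}\{\Phi(l)-\chi(l)-a(l)-c(l)\}$.}

\vspace{2mm}

The proof is given in section \ref{s:coh}. It uses Schiffer variations along the level curves of $f$.

\subsection{Discussion regarding the realization problem}
On a rational singularity every numerically possible divisor is principal, by Artin \cite{A66}. For an arbitrary graph
every decoration is realized by {\it some} analytic structure; this goes back to Winters \cite{Wi74},
see also Pichon \cite{Pi01}. Caubel, N\'emethi and Popescu-Pampu \cite{CNP06} gave a numerical condition
which is sufficient for realization by {\it all} structures. Neumann and Pichon \cite{NP07} proposed the
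set of realized links as a tool for telling analytic structures apart.

The closest earlier result is due to Nagy and N\'emethi \cite{NN20}. For a generic $\tX$ with rational homology
sphere link they proved that $M>0$ is the exceptional part of the divisor of a function exactly when
$\chi(M+l)>\chi(M)$ for all $l>0$. This is (\ref{eq:adm}) when all the weights equal one. Their theorem concerns
complete linear systems. Prescribing multiplicities or singularities of the zero set is a non--linear
condition, analogous to that defining de Jonqui\`eres divisors on a curve \cite{ACGH}, and it is not
governed by the cohomology of natural line bundles. Our proof uses two techniques from \cite{NN20}:
one extends a section along a family with constant cohomology and tests the derivative by Laufer's pairing, and
one deforms a resolution by moving the centre of a blow up.

The pencil genus was introduced by Tomaru \cite{To07}. He showed how to extend a function to a pencil, gave
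estimates for $p_e$, and used these invariants to characterize the Kodaira singularities of Karras \cite{Ka80}; see also \cite{To05}.
To our knowledge its generic value has not been determined before. The examples in \ref{ss:ex} show that this value can
be arbitrarily far from the minimal one.

\subsection{The meaning of `generic'}
In section \ref{s:mod} we organize the large infinitesimal neighbourhoods of the exceptional curve, for fixed
$\Gamma$, into a smooth irreducible algebraic stack $\cM$. A statement holds for the generic $\tX$ if it holds outside
a countable union of proper closed substacks of $\cM$. We make no claim about the list of types
on an individual special structure.

\section{Preliminaries and notations}\label{s:prel}

\subsection{Cycles}\label{ss:cycles}
All resolutions are considered as germs along the exceptional curve, with $X$ Stein and contractible.
The reduced exceptional curve is $E$, and $|l|$ is the support of a cycle $l$. For $l>0$ and a divisor $B$ one has
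$\chi(\cO_l(B))=\chi(l)+(B,l)$. The sheaf $\cO_l(B)$ has no nonzero section supported at a point. For $l\leq Z$
the map $H^1(\cO_Z(B))\to H^1(\cO_l(B))$ is onto.

We fix once and for all a cycle $Z_0\geq E$ on $\Gamma$ with $(Z_0+K,E_v)\leq0$ for all $v$. Then
$H^1(\cO_{\tX}(-Z_0))=0$ for every analytic structure \cite{GR70,La72}. Consequently
\begin{equation}\label{eq:Z0}
H^0(\cO_{\tX})\twoheadrightarrow H^0(\cO_{Z_0}),\qquad H^1(\cO_{\tX})=H^1(\cO_{Z_0}),\qquad \Pic(\tX)=\Pic(Z_0).
\end{equation}
The same holds for $Z_0'=\pi^*Z_0$ on $\tX'$. If $D$ is an effective divisor without exceptional components
then $D$ is Stein, so $H^1(\cL)\to H^1(\cL(D))$ is onto for any line bundle $\cL$. In particular
$H^1(\cO_{\tX'}(A))=H^1(\cO_{Z_0'}(A))$.

\subsection{Plumbing}\label{ss:plumb}
Let us recall why any decoration is realized by some pair, cf. \cite{Wi74,Pi01}. Take a curve $E_v$ of genus $g_v$,
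with one point $p_u$ for each edge or arrow at $v$. Let $m_u$ be the multiplicity at the other end of the edge,
respectively the weight of the arrow. Since $\sum_um_u=-m_vE_v^2$, there is a line bundle $N_v$ of degree $E_v^2$ with
$N_v^{-m_v}\simeq\cO(\sum_um_up_u)$. Its total space carries a function, homogeneous of degree $m_v$ on the fibres,
which reads $x^{m_u}y^{m_v}$ in suitable coordinates near $p_u$. If we plumb by interchanging $x$ and $y$, these functions
glue. The resulting curve is contractible by \cite{G62}.

\subsection{Laufer's duality}\label{ss:dual}
By Serre duality
\[
H^1(\cO_Z(B))^*=H^0\big(\Omega^2(Z-B)/\Omega^2(-B)\big).
\]
Suppose that a class is represented by a cocycle $\beta$ near an annulus in $E_v=\{y=0\}$, on which $x$ is a coordinate.
Up to a constant factor its pairing with $\omega$ is
\begin{equation}\label{eq:pair}
\langle\beta,\omega\rangle=\int_{|x|=r,\ |y|=\epsilon}\beta\,\omega ,
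\end{equation}
see \cite{La72}, \cite[p. 1281]{La77} or \cite{NN19}.

The {\it pole cycle} of $\omega$ is the smallest $Y$, $0\leq Y\leq Z$, such that $\omega$ is a section of
$\Omega^2(Y-B)/\Omega^2(-B)$. Then $\omega$ is a functional on $H^1(\cO_Y(B))$, and it generates
$\Omega^2(Y-B)|_Y$ at the general point of each component of $|Y|$. In any linear space of such forms, the pole
cycle of a general element dominates those of all the others.

\subsection{First integrals}\label{ss:first}
Fix a pair $(\tX',f)$ and a divisor $B=\sum_vb_vE_v+\sum_jb_jA_j$. To treat vertices and arrows together we put $m_j=n_j$ and $l_j=0$.
Near any point of $E_v$ there are coordinates with $E_v=\{y=0\}$ and $f=x^py^q$, $q=m_v$. If the point lies on a second
component $\{x=0\}$ of $\dv(f)$, with index $u$, then $p=m_u$. Otherwise $p=0$, and we put $b_u=l_u=0$.
The vector field $\partial=qx\partial_x-py\partial_y$ acts on $\cO_l(B)$.

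We call a section of $\cO_l(B)$ a {\it first integral} if it is killed by $\partial$ in all these charts. By the identity
theorem it is enough to check this near one point of each component of $|l|$.

Let $\Phi(l,B)$ be the number of pairs $(\alpha,C)$ with the following properties:
$\alpha\in\Q$; $C$ is a connected component of $\{v:\alpha m_v+b_v<l_v\}$; $\alpha d_C\in\Z$; and
$\alpha m_u+b_u\geq0$ for every vertex $u$ of $C$ and every arrow $u$ on $C$. Note that
$\Phi(l,0)=\Phi(l,A)=\Phi(l)$.

\begin{lemma}\label{lem:first}
For such a pair let $s_{\alpha,C}$ be a single--valued branch of $f^\alpha$ along the curves of $C$, extended by zero.
The $s_{\alpha,C}$ form a basis of the first integrals in $H^0(\cO_l(B))$.
\end{lemma}

\begin{proof}
In the above chart a section is a series in those monomials $x^iy^k$ with $i+b_u\geq0$ and $k+b_v\geq0$ for which
$i+b_u<l_u$ or $k+b_v<l_v$. Since $\partial(x^iy^k)=(qi-pk)x^iy^k$, the kernel of $\partial$ is spanned by the finitely many
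such monomials which are powers $f^\alpha$. Hence any first integral is uniquely a sum of first integrals, each
locally proportional to a single power $f^\alpha$.

Take such a summand, and assume that it is nonzero at a general point of $E_v$. Then $0\leq\alpha m_v+b_v<l_v$, and
the summand is nonzero along the whole of $E_v$. By the local description, for each adjacent vertex or arrow $u$ the number
$\alpha m_u+b_u$ is a non--negative integer, and the summand is nonzero along $E_u$ exactly when $\alpha m_u+b_u<l_u$.
So it is a branch of $f^\alpha$ along the component $C$ containing $v$, and $(\alpha,C)$ is one of our pairs.
Conversely, $\alpha d_C\in\Z$ says that such a branch exists, and the local description shows that it extends by zero.
\end{proof}

\section{The moduli of resolutions}\label{s:mod}

\subsection{The setup}
Let $\cV$ be the set of vertices of $\Gamma$, and fix $Z=\sum_vz_vE_v\geq E$. Let $\cA_Z$ be the quotient stack of
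$\{\prod_vt_v^{z_v}=0\}\subset\C^{\cV}$ by the torus $(\C^*)^{\cV}$. A morphism to $\cA_Z$ is a collection of line bundles
$\cL_v$ with sections $s_v$ such that $\prod_vs_v^{z_v}=0$.

\begin{definition}
A {\it thickening of type $(\Gamma,Z)$} over a scheme $S$ is a flat proper family of curves $\cZ\to S$ together with a smooth
morphism $\cZ\to S\times\cA_Z$. We require that in each geometric fibre the curves $E_v=\{s_v=0\}$ are connected, that their
nodes are labelled by the edges of $\Gamma$, and that their genera and the degrees of the $\cL_v$ are those prescribed by $\Gamma$.
We denote the stack of thickenings by $\cM_Z$.
\end{definition}

Concretely, a fibre is locally $\{y^{z_v}=0\}$ or $\{x^{z_w}y^{z_v}=0\}$ in the $(x,y)$--plane, with $s_v=y$, $s_w=x$.
A resolution $\tX$ with graph $\Gamma$ induces the thickening $(Z,\cO_Z(E_v))$. In this case the relative tangent bundle $\Theta$
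of $Z\to\cA_Z$ is the restriction of $T_{\tX}(-\log E)$.

We use the standard deformation theory of smooth morphisms, in the form valid over a stack \cite{Ol06}. For a square zero
extension of the target with ideal $\mathcal J$, the obstruction to lifting is in $H^2(\Theta\otimes\mathcal J)$, and the
liftings form a torsor under $H^1(\Theta\otimes\mathcal J)$. On curves the obstruction group is zero.

\begin{proposition}\label{prop:M}
$\cM_Z$ is a smooth irreducible algebraic stack, locally of finite type. Each of its complex points is induced by a resolution.
\end{proposition}

\begin{proof}
Curves, and line bundles on them, form algebraic stacks locally of finite type \cite{St}, and the sections of a line bundle on a flat
proper family are represented by a scheme \cite[7.7.6]{EGA}. The equation $\prod_vs_v^{z_v}=0$ is a closed condition and
smoothness is an open one. Hence $\cM_Z$ is algebraic. It is smooth, with tangent space $H^1(\Theta)$, since there are no obstructions.

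A thickening of type $(\Gamma,E)$ is given by the pointed curves $E_v$, the line bundles $\cL_v|_{E_v}$ of given degrees, and, for each
node $p\in E_v\cap E_w$ and each ordering of $v,w$, an isomorphism between the fibres of $\cL_v|_{E_v}$ and $\cO_{E_w}(p)$ at $p$.
These data form a torus torsor over a product of universal Picard stacks, which is irreducible by \cite{DM69}. So $\cM_E$ is irreducible.

The restriction $\cM_{Z+E_v}\to\cM_Z$ is onto on tangent spaces, hence it is smooth and open. It is surjective, and each fibre is
covered by an affine space modelled on $H^1(\Theta\otimes\cO_{E_v}(-Z))$. Irreducibility follows by induction on $Z$.

For the last statement lift the thickening to $Z+E$. By Laufer \cite[Prop. 3.8]{La73} an abstract curve with these local models and with
negative definite graph embeds as an exceptional cycle in a smooth surface $\tX$. Multiplication by $s_v$ identifies $\cL_v^{-1}|_Z$ with the
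ideal of $E_v$ in $\cO_{Z+E_v}$, that is, with $\cO_Z(-E_v)$. So $\tX$ induces the given thickening.
\end{proof}

\subsection{The generic analytic structure}
We put $\cM=\cM_{Z_0}$. The word `generic' and the codimension in Theorem A refer to this stack.

\begin{remark}
Consider one of Laufer's deformations \cite{La73} of a cycle $Z\geq Z_0+E$ with surjective Kodaira--Spencer map. Its base maps to $\cM$ by a submersion.
Therefore, outside a countable union of proper analytic subsets, its fibres are generic in our sense. In particular our convention is compatible with
that of \cite{NN20}.
\end{remark}

\section{Two special 1--parameter families}\label{s:fam}

\subsection{Regluing along the level curves}\label{ss:reglue}
Fix a pair $(\tX',f)$ and a point $p\in E_v$ lying on no other component of $\dv(f)$. Choose coordinates at $p$ with $f=y^{m_v}$, and integers
$i,k\geq0$. Cut out a small bidisc around $p$ and glue it back, near an annulus in $E_v$, by
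\[
\varphi_t(x,y)=(x+t\,x^{-i-1}y^k,\ y),\qquad |t|\ll1 .
\]
Since $\varphi_t$ preserves $y$, we get a locally trivial family of pairs $(\tX'_t,f_t)$. They all have the same type, because intersection numbers
and winding numbers are constant in $t$. Cycles and the divisor $B$ extend over the family. We call this family a {\it regluing at $p$}.

Fix $l>0$. Let $\beta_1,\ldots,\beta_r$ ($r\geq0$) be cocycles of $\cO_l(B)$, given near disjoint annuli which lie outside the bidisc. They make sense on
each $\tX'_t$. Let $U_t$ be their span in the group $H^1_t=H^1(\cO_l(B))$ of $\tX'_t$. The first direct image of the family is coherent
\cite{G60}, and it commutes with base change, being the top one. Hence $\dim H^1_t$ and $\dim H^1_t/U_t$ are upper semicontinuous.

\begin{lemma}\label{lem:key}
Assume that for each $i,k$ both dimensions are constant for small $t$. Assume also that there is a form $\omega$ with pole cycle $l$ which
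annihilates $U_0$. Let $s$ be a $0$--cochain of $\cO_l(B)$, on the cover obtained by cutting along the annuli, whose coboundary is a linear combination
$\sum_e\lambda_e\beta_e$. Then $\partial_xs=0$ near $p$.
\end{lemma}

If $r=0$ then $s$ is simply a global section.

\begin{proof}
We may assume $l_v>0$. Fix $i,k$. By Grauert's theorem \cite{G60} the groups $H^0_t$ and $H^1_t$ form vector bundles over a small disc, compatibly with base change.
The $\beta_e$ span a subbundle of the second one. So the relation $\lambda$ extends to a holomorphic family of relations $\lambda(t)$, and
$\sum_e\lambda_e(t)\beta_e$ is the coboundary of a cochain $s_t$ depending holomorphically on $t$. Since global sections extend too, we can arrange $s_0=s$.

On the annulus around $p$ we have $s_t^{\rm out}=s_t^{\rm in}\circ\varphi_t$. Differentiate at $t=0$. The cochain $\dot s$ jumps by $x^{-i-1}y^k\partial_xs$ across
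this annulus, and by $\dot\lambda_e\beta_e$ across the others. Hence the class of $x^{-i-1}y^k\partial_xs$ lies in $U_0$, and by (\ref{eq:pair})
\[
\int x^{-i-1}y^k\,\partial_xs\cdot\omega=0 .
\]
This integral is a nonzero constant times the coefficient of $x^iy^{-k-1}dx\wedge dy$ in $\partial_xs\cdot\omega$. As $i,k\geq0$ are arbitrary, $\partial_xs\cdot\omega$ is zero in
$\Omega^2(l)|_l$ near $p$. Since $\omega$ is a generator at the general point of $E_v$, the statement follows.
\end{proof}

\subsection{Moving the free centres}\label{ss:motion}
Let $q_1,\ldots,q_r$ be the free centres of $\pi$ in the order of the blow ups. Let $\tX_e$ be the surface in which $q_e$ is blown up, and let $F_e=\{y=0\}$ be the
exceptional curve through $q_e=(0,0)$. Regluing a bidisc around $q_e$ by $(x,y)\mapsto(x+t,y)$ moves $q_e$ along $F_e$, together with all the centres above it
(cf. \cite[\S4]{NN20}). On $\tX'$ the Kodaira--Spencer class of this {\it motion} is the cocycle $\partial_x$ near a small annulus in the strict transform of $F_e$.

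The $r$ motions form a basis of the tangent space to the manifold of all sequences of centres of the given combinatorial type. Similarly, the motions of $q_e,\ldots,q_r$ span the
directions which keep $\tX_e$ fixed.

Consider the sheaf homomorphism
\[
\kappa:T_{\tX'}(-\log E)\to\cO(A),\qquad \xi\mapsto\xi(f)/f .
\]
Let $\mu_e=\partial_xf/f$ be the image of the $e$-th motion, and let $W_e\subset H^1(\cO(A))$ be the span of $\mu_e,\ldots,\mu_r$. By the previous paragraph $W_e$ does not depend on the
coordinates. Put $W=W_1$ and $W_{r+1}=0$. We use the same symbols for the images in $H^1(\cO_l(A))$. Two properties of $\mu_e$ will be needed.

\begin{para}\label{p:supp}
If $F_e\not\subset|l|$ then $\mu_e$ is zero on $l$, because its annulus is disjoint from $|l|$. Hence $W$ has dimension at most $c(l)$ in $H^1(\cO_l(A))$.
\end{para}

\begin{para}\label{p:res}
Write $f=y^mh$ near $q_e$. Every centre of $\pi$ lies on the strict transform of $\{f=0\}$, so $h(0,0)=0$. Therefore the restriction of $\mu_e$ to the reduced curve $F_e$, which is
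$h_x(x,0)/h(x,0)$, has nonzero residue at $x=0$.
\end{para}

\section{The cohomology of generic pairs}\label{s:coh}

\subsection{The setup}
Fix $\tau$, $Z$ and $B$. We call a pair of type $\tau$ {\it minimal} if it minimizes $\sum_{0<l\leq Z}h^1(\cO_l(B))$ among all pairs of this type. For $B=A$ put
\[
D_e=\sum_{0<l\leq Z}\dim H^1(\cO_l(A))/W_e\qquad(1\leq e\leq r+1).
\]
We call a pair {\it strongly minimal} if it minimizes $(D_{r+1},D_r,\ldots,D_1)$ lexicographically. Such pairs exist, and they are minimal.

\begin{proposition}\label{prop:main}
Let $Y>0$ be the pole cycle of a form $\omega\in H^1(\cO_Z(B))^*$.

(a) If the pair is minimal then every section of $\cO_Y(B)$ is a first integral. Hence
\[
h^1(\cO_Y(B))=\Phi(Y,B)-\chi(Y)-(B,Y).
\]

(b) If $B=A$, the pair is strongly minimal and $\omega$ annihilates $W$, then $W$ has dimension $c(Y)$ in $H^1(\cO_Y(A))$.
\end{proposition}

\begin{proof}
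(a) Along any regluing each $h^1(\cO_l(B))$ is upper semicontinuous, and their sum cannot drop. So each of them is constant for small $t$. Apply Lemma \ref{lem:key}, with no cocycles,
at one point of each component of $|Y|$. The formula follows from Lemma \ref{lem:first} and Riemann--Roch.

(b) Suppose that the classes $\mu_e$ with $F_e\subset|Y|$ satisfy a nontrivial relation $\sum\lambda_e\mu_e=0$ in $H^1(\cO_Y(A))$. Let $e$ be the smallest index with $\lambda_e\neq0$.
Let $s$ be a cochain with this coboundary, on the cover obtained by cutting along the annuli of $\mu_e,\ldots,\mu_r$.

Let $F^\circ$ be the complement in $F_e$ of the small discs around those of $q_e,\ldots,q_r$ which lie on it, and choose a general point $p\in F^\circ$. The curve $F_e$ is already present on $\tX_e$.
So a regluing at $p$ is induced by a regluing of $\tX_e$, and it leaves the neighbourhoods of $q_e,\ldots,q_r$ unchanged. Hence the spaces $W_e,\ldots,W_r$ of the deformed pair are spanned by the
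same cocycles as before. It follows that all the summands of $D_{r+1},\ldots,D_e$ are upper semicontinuous. By lexicographic minimality they are constant for small $t$.

Now Lemma \ref{lem:key} gives $\partial_xs=0$ near $p$. In particular the restriction of $s$ to the reduced connected curve $F^\circ$ is constant. The small disc around $q_e$ in the strict transform
of $F_e$ does not meet $A$, so the restriction of $s$ to this disc is holomorphic. Therefore the jump $\lambda_e\mu_e|_{F_e}$ of $s$ extends holomorphically over the disc. This contradicts \ref{p:res}.
\end{proof}

\subsection{The proof of Theorem B}

\begin{para}\label{p:lower}{\bf The lower bounds.}
For any pair of type $\tau$ and any $0<l\leq Z$, Lemma \ref{lem:first} gives
\[
h^1(\cO_Z(B))\geq h^1(\cO_l(B))\geq\Phi(l,B)-\chi(l)-(B,l).
\]
Together with \ref{p:supp} this also gives
\[
\dim H^1(\cO_Z(A))/W\geq\Phi(l)-\chi(l)-a(l)-c(l).
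\]
For $l=0$ the right hand sides are zero.
\end{para}

\begin{para}{\bf The equalities.}
For (I) take a minimal pair. If $h^1(\cO_Z(B))=0$ then $l=0$ gives equality. Otherwise let $Y$ be the pole cycle of a general element of $H^1(\cO_Z(B))^*$. Then
$h^1(\cO_Z(B))=h^1(\cO_Y(B))$, and Proposition \ref{prop:main}(a) gives equality for $l=Y$.

For (II) take a strongly minimal pair. We may assume that the annihilator of $W$ is nonzero. Let $Y$ be the pole cycle of its general element. Then
$H^1(\cO_Z(A))/W=H^1(\cO_Y(A))/W$, and the two parts of Proposition \ref{prop:main} give equality for $l=Y$. \qed
\end{para}

\begin{remark}\label{rem:all}
For $Z=Z_0'$ and $B\in\{0,A\}$ the groups on the left of Theorem B are those of $\tX'$, by \ref{ss:cycles}. Since \ref{p:lower} applies to every $Z$, the maxima can then be taken over all $l\geq0$.
\end{remark}

\section{Applications. Functions and pencils}\label{s:appl}

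\subsection{The space of functions of a given type}\label{ss:inc}
Let $S\to\cM$ be a smooth morphism from a smooth variety, with family $\cZ\to S$. We parametrize first the modifications, and then the functions.

\begin{para}
Consider the first blow up prescribed by $\tau$. If its centre is a node then it defines a section of $\cZ$. If it is a free point of $E_v$, we replace $S$ by the open part of $\{s_v=0\}$ where
no other $s_w$ vanishes. This is smooth over $S$, and it carries a tautological section.

After passing to a finite open cover of the base, choose functions $x,y$ near the section which generate its ideal, with $y=s_v$ (and $x=s_w$ at a node) in local trivializations.
Replace the neighbourhood of the section by the subscheme $\{xT_0=yT_1\}$ of its product with $\mathbb P^1$. With the evident line bundles and sections this is a family of thickenings for the blown up graph.
If a fibre, or a first order deformation of it, is induced by a surface, then lifts of $x,y$ identify the result with the total transform of $Z_0$ in the blow up of that surface.

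Iterating, we get a smooth surjective morphism $H\to S$ of finite type, whose fibres cover the manifolds of centres by open sets, and a thickening $\cZ'\to H$ of type $(\Gamma',Z_0')$.
\end{para}

\begin{para}
Let $\cI\to H$ parametrize the following data: pairwise disjoint relative effective Cartier divisors $A_j$ on $\cZ'$, of degree one on $E_{v(j)}$ and zero on the other components, and a nowhere vanishing
section of $\otimes_v\cL_v^{m_v}(\sum_jn_jA_j)$. Using the Hilbert scheme and \cite[7.7.6]{EGA} one sees that $\cI$ is a scheme of finite type.

Take a complex point of $\cI$, and any $\tX$ which induces its image in $\cM$. Lift the local equations of the $A_j$ to $\tX'$. By (\ref{eq:Z0}) the section lifts to a trivialization $1/f$ of
$\cO(M+\sum_jn_jA_j)$, where $f$ is a function with exactly this divisor. Conversely, any such function gives a point of $\cI$.

The winding numbers of $f$ depend only on its leading terms along $E$, so the integers $d_C$ are locally constant on $\cI$. Let $\cI_\tau$ be the union of the components on which they have the prescribed values.
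The image of $\cI_\tau$ in $S$ is then the locus of structures which carry a function of type $\tau$. It is constructible by Chevalley's theorem.
\end{para}

\begin{lemma}\label{lem:inc}
The scheme $\cI_\tau$ is smooth. At the point given by $(\tX',f)$ the cokernel of the differential of $\cI_\tau\to S$ is $H^1(\cO(A))/W$.
\end{lemma}

\begin{proof}
Write $Z=Z_0'$, let $h\in H$ be the image of the point, and let $\theta:T_hH\to H^1(\cO_Z(A))$ be the Kodaira--Spencer map followed by $\kappa$. By \ref{ss:motion}, $\theta$ maps the relative tangent space
of $H\to S$ onto $W$.

Moreover, $\theta$ is onto. Indeed, $H^1(\cO_Z(A))$ is a quotient of $H^1(\cO_{\tX'})=H^1(\cO_{\tX})$. Any class in the last group is represented by cocycles $\beta_v$ around general points of the exceptional curves of $\tX$,
since the complement of such points in $Z_0$ is affine. Choose coordinates there with $f=y^{m_v}$. The first order regluing of $\tX$ by the vector fields $(\beta_v/m_v)\,y\partial_y$ is induced by a tangent vector
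of $S$. For any lift of this vector to $H$, the value of $\theta$ is the given class modulo $W$.

Next, let $R'\to R$ be a surjection of Artin local rings with kernel $\C$. Take an $R$--point of $\cI_\tau$ centred at our point, and a lift of its image in $H$ to $R'$. Lift the equations $g_j$ of the $A_j$ arbitrarily.
The obstruction to lifting the trivialization lies in $H^1(\cO_Z)$. Changing the lifts of the $g_j$ by $\dot g_j$ changes it by the image of the principal part $\sum_jn_j\dot g_j/g_j$ in the exact sequence
\[
H^0(\cO_Z(A)/\cO_Z)\to H^1(\cO_Z)\to H^1(\cO_Z(A))\to0 .
\]
The $A_j$ are disjoint and $n_j\neq0$, so every principal part occurs. Hence the point lifts exactly when the image $o\in H^1(\cO_Z(A))$ of the obstruction is zero.

Changing the lift in $H$ by $\eta\in T_hH$ reglues the thickening by a cocycle of vector fields $\xi$, which we may take away from $A$. This changes the transition functions of the trivialization by $\xi(f)/f$.
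So $o$ changes by $\theta(\eta)$, up to sign.

Since $H$ is smooth and $\theta$ is onto, we can always achieve $o=0$, and $\cI_\tau$ is smooth. The case $R=\C$ shows that the image of its tangent space in $T_hH$ is $\ker\theta$. Therefore the cokernel in question is
$T_hH/(\ker\theta+T_{H/S})=H^1(\cO_Z(A))/W$.
\end{proof}

\subsection{The realization problem}\label{ss:real}

\begin{para}{\bf The proof of Theorem A(a),(b).}
By generic smoothness, the codimension of the image of $\cI_\tau$ in $S$ is the minimal corank of the differential. Let $S$ run over the charts of an atlas of $\cM$. By Lemma \ref{lem:inc} the codimension in $\cM$ is
the minimum of $\dim H^1(\cO(A))/W$ over all pairs of type $\tau$. Now (b) follows from Theorem B(II) and Remark \ref{rem:all}.

Since $\cM$ is irreducible, a constructible subset contains a dense open substack if its codimension is zero, and it lies in a proper closed substack otherwise. There are countably many types, so (a) holds for all of them
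simultaneously. \qed
\end{para}

\begin{para}{\bf The proof of Theorem A(c).}
Here $c=0$. The condition in (a) implies (\ref{eq:adm}), because $\Phi(l)\geq1$ for $l>0$.

Conversely, assume (\ref{eq:adm}), and take a minimal pair for $Z=Z_0'$ and $B=A$. By \ref{p:lower} it is enough to show that $H^1(\cO(A))=0$. If this fails, choose a nonzero form $\omega$ in the dual space whose pole cycle $Y$ is minimal.
By Proposition \ref{prop:main}(a),
\[
\Phi(Y)=h^1(\cO_Y(A))+\chi(Y)+a(Y)\geq2 .
\]
So there is a pair $(\alpha,C)$ such that $\alpha>0$ or $C$ is not the whole support of $Y$. In both cases $s_{\alpha,C}\in H^0(\cO_Y)$ is nonzero, and it vanishes on some reduced component of $|Y|$. Then $s_{\alpha,C}\,\omega$ is a nonzero
form with smaller pole cycle, a contradiction. \qed
\end{para}

\subsection{The geometric genus}
Theorem A(d) is the case $B=0$ of Theorem B(I), together with Remark \ref{rem:all}. It also determines the smallest geometric genus when only the exceptional part of the divisor is prescribed.

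\begin{corollary}
Assume that the link is a rational homology sphere. Let $M>0$ be a cycle on $\Gamma$ with $(M,E_v)\leq0$ for all $v$. Let $\Phi_M$ be the function $\Phi$ of the decoration with $-(M,E_v)$ arrows of weight one at each $v$.
Among the resolutions which carry a function with exceptional part $M$, the smallest geometric genus is
$\max_{l\geq0}\{\Phi_M(l)-\chi(l)\}$.

In particular, if $M$ is the fundamental cycle then this is the smallest geometric genus for which the maximal ideal cycle equals the fundamental cycle.
\end{corollary}

\begin{proof}
The value is attained, by \ref{ss:plumb} and Theorem A(d). By semicontinuity of $h^1(\cO_{Z_0})$ it remains to deform any pair $(\tX,f)$ with exceptional part $M$ into one with the stated decoration.

In a bidisc around each point where the strict transform meets $E$ write $f=x^py^qh$, with $x^py^q$ the exceptional part, and replace $h$ by $h+t$. Near a boundary annulus, say in $\{y=0\}$, we have $f=x^k\tilde y^q$ for a coordinate
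$\tilde y=y\cdot({\rm unit})$. So the new function is $x^k(\tilde y(1+t/h)^{1/q})^q$, and it glues to $f$ if we reattach the bidisc by $\tilde y\mapsto\tilde y(1+t/h)^{1/q}$. For small $t\neq0$ the zeros of $h+t$ on $E$ are simple and avoid the nodes.
\end{proof}

\subsection{The pencil genus}\label{ss:pencil}
For a function $f$ let $2-2\gamma(f)$ be the Euler characteristic of its Milnor fibre with the boundary circles capped by discs. On $\tX'$, A'Campo's formula \cite{AC75} and the count of the boundary circles give
\begin{equation}\label{eq:gamma}
2\gamma(f)-2=(M,K+E+A)-\sum_j\gcd(m_{v(j)},n_j).
\end{equation}
If $\tX'=\tX$ then this is the number $\gamma(\sigma)$ of Theorem A(e).

The next lemma rests on Tomaru's gluing construction \cite{To07}. We include the argument for completeness.

\begin{lemma}\label{lem:tom}
$p_e(X,o)=\max\{0,\min_f\gamma(f)\}$.
\end{lemma}

Here and in Theorem A(e) the inner minimum may be $-\infty$.

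\begin{proof}
Suppose that the Milnor fibre of $f$ has $d$ components, each of genus $g$. Then $\gamma(f)-1=d(g-1)$. All winding numbers of $f$ are divisible by $d$, so by normality $f=f_0^d$, and $\gamma(f_0)=g$. Hence the right hand side is
the least value of $g$.

The projection of a pencil containing a resolution restricts to a function whose Milnor fibre embeds in the general fibre. So the genus of the pencil is at least the corresponding $g$.

Conversely, let the Milnor fibre of $f$ be connected. Along $A_j=\{x=0\}$ we have $f=x^ny^m$. Over an annulus in $u=1/y$ glue to $\tX'$ a resolution of the normalization of $\{x^n=tu^m\}$, where $u$ runs over a disc and $t$ is small.
Then $t$ extends $f$, and its nonzero fibres in the new piece are unions of discs. Doing this for every $j$ we obtain a pencil of genus $\gamma(f)$.
\end{proof}

Let $f$ be arbitrary, and let $\bar A_j\subset\tX$ be the image of $A_j$. Define a decoration $\sigma(f)$ of $\Gamma$ by placing $(\bar A_j,E_v)$ arrows of weight $n_j$ at $v$, for all $j$ and $v$. It depends only on the type of $f$.

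\begin{lemma}\label{lem:red}
(a) $\gamma(\sigma(f))\leq\gamma(f)$.

(b) If $\tX$ is generic then $\sigma(f)$ satisfies (\ref{eq:adm}).
\end{lemma}

\begin{proof}
(a) We follow the number $(M,K+E+A)$ along the blow ups of $\pi$, where $A$ is the reduced strict transform at each stage. Let a centre lie on $\epsilon\in\{1,2\}$ exceptional curves, and let $r_j$ be the multiplicity
of $A_j$ there. With $F$ the new curve, $M$ becomes its pullback plus $(\sum_jn_jr_j)F$, and $K+E+A$ becomes its pullback plus $(2-\epsilon-\sum_jr_j)F$. So the number increases by
\[
\Big(\sum_jn_jr_j\Big)\Big(\epsilon+\sum_jr_j-2\Big)\geq0 .
\]
If a branch passes through some centre, then at the last centre on it the second factor is positive. Indeed, otherwise the branch would be smooth and tangent to $E$, and after the blow up it would pass through a node.

Hence each such branch contributes at least $n_j$ to the increase, while its term $\gcd(m_{v(j)},n_j)$ in (\ref{eq:gamma}) is at most $n_j$. The terms of the other branches appear unchanged in $\gamma(\sigma(f))$. This proves (a).

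(b) By Theorem A(a) and Theorem B(II) there is a pair of the same type with $H^1(\cO(A))=W$. We work with this pair. Put $\bar A=\sum_j\bar A_j$. The composition
\[
H^1(\cO_{\tX'})\to H^1(\cO_{\tX'}(A))\to H^1(\pi^*\cO_{\tX}(\bar A))=H^1(\cO_{\tX}(\bar A))
\]
is onto by \ref{ss:cycles}. On the other hand, $\mu_e=\partial_xf/f$ extends as a section of $\pi^*\cO_{\tX}(\bar A)$ over the preimage of the whole bidisc around $q_e$. So the second map kills $W$, and $H^1(\cO_{\tX}(\bar A))=0$.
Therefore $\chi(l)+(\bar A,l)=h^0(\cO_l(\bar A))>0$ for every $l>0$ on $\Gamma$.
\end{proof}

\begin{para}{\bf The proof of Theorem A(e).}
By \ref{ss:plumb} and Theorem A(a),(c), each decoration satisfying (\ref{eq:adm}) is realized on the generic $\tX$. By Lemma \ref{lem:red} no other function has smaller $\gamma$. The first formula follows from Lemma \ref{lem:tom}.
The second statement follows in the same way from \ref{ss:plumb} and Lemma \ref{lem:red}(a). \qed
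\end{para}

\subsection{Examples}\label{ss:ex}

\begin{example}
Let $\Gamma$ consist of one curve $E$ of genus $g\geq2$ with $E^2=-1$. A decoration is a partition $m=n_1+\cdots+n_a$. Since $\chi(kE)=k(k-2g+1)/2$, condition (\ref{eq:adm}) reads $a\geq g$. Moreover
\[
2\gamma-2=m(2g-2+a)-\sum_j\gcd(m,n_j)\geq m(2g-3+a),
\]
with equality if all the weights are one. Hence the minimal pencil genus for this graph is $g$, while the generic one is $1+3g(g-1)/2$.
\end{example}

\begin{example}
Let $\Gamma$ be the chain $E_0,\ldots,E_{k-1}$, $k\geq2$, where $E_0$ is an elliptic $(-1)$--curve and the others are rational $(-2)$--curves. For a cycle $l$ put $e_i=l_i-l_{i+1}$, with $l_k=0$. Then $\chi(l)=\sum_ie_i(e_i-1)/2$.
It follows that (\ref{eq:adm}) holds exactly when there is an arrow on $E_0$.

For the cycle $M$ of such a decoration one has $1\leq e_0\leq\cdots\leq e_{k-1}$, and an arrow on $E_0$ has weight at most $e_0$. Therefore
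\[
2\gamma-2\geq(m_0-m_{k-1})+(m_0-e_0)\geq2(k-1),
\]
with equality for a single arrow of weight one. So the generic singularity has $p_e=k$, although its geometric genus is one \cite{La77}.

On the other hand, a single arrow of weight one on $E_{k-1}$ gives $M=E$ and $\gamma=1$. For $l=(k,k-1,\ldots,1)$ we get $\Phi(l)=k$ and $\chi(l)=0$. So every singularity with such a function has $p_e\leq1$ and $p_g\geq k$.
\end{example}

\end{document}
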